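\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{{\mathbb{E}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\F}{{\mathcal{F}}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[A Gallai-type problem and the isodiametric inequality]{On a Gallai-type problem and the isodiametric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arman, Bondarenko, Prymak and Radchenko that $(\sqrt{3/2}+o(1))^n$ points suffice to pierce a finite family of pairwise intersecting balls in $\E^n$. The original proof is a reduction to the covering theorem of Bourgain and Lindenstrauss. The present one needs only the isodiametric inequality, handles balls of different radii at once, and gives that covering theorem as a special case. It also yields the explicit bound $O(n^2\log^2 n)\,(3/2)^{n/2}$.
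\end{abstract}

\maketitle

\section{Introduction and main results}

A family of sets is pierced by a set $P$ if each of its members contains a point of $P$. Let $G_n$ be the least number of points that suffices to pierce every finite family of pairwise intersecting closed balls in the Euclidean space $\E^n$. The planar question goes back to Gallai, and its answer $G_2=4$ is due to Danzer~\cite{Da}.

In high dimensions, the classical estimate is $G_n\le(2+o(1))^n$, see the survey~\cite{Ec}. Arman, Bondarenko, Prymak and Radchenko~\cite[Th.~1]{ABPR} lowered the base to $\sqrt{3/2}$. They pierce the large balls using an economical covering of the sphere by caps~\cite{Ro63}, and sort the other balls into classes of nearly equal radii. To each class they apply the theorem of Bourgain and Lindenstrauss~\cite{BL}, by which $(\sqrt{3/2}+o(1))^n$ balls of diameter $1$ suffice to cover a set of diameter $1$. That theorem is the source of the constant $\sqrt{3/2}$, and it carries the main difficulty.

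In this paper we prove the bound directly, using neither of these covering results. The main idea is to consider the points $y$ for which the balls centered within distance $t$ of $y$ have no common point. Whatever the radii are, such points form a set of diameter at most $\sqrt6\,t$, whose volume is therefore at most $(3/2)^{n/2}$ times that of a ball of radius $t$. Random points of these sets lead to a piercing set.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $L:=\lceil 2(n+1)\log(2n+1)\rceil$. Then
\[
G_n\le 22\,L^2\,(3/2)^{n/2}.
\]
In particular, $G_n\le(\sqrt{3/2}+o(1))^n$.
\end{theorem}

The balls of radius $1/2$ centered at the points of a set of diameter $1$ intersect pairwise, and piercing them is the same as covering the set by balls of radius $1/2$. By compactness it is enough to cover finite subsets, so we recover the Bourgain--Lindenstrauss theorem, with a polynomial factor.

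\begin{corollary}\label{cor:BL}
Every set of diameter $1$ in $\E^n$ can be covered by at most $22L^2(3/2)^{n/2}$ closed balls of diameter $1$.
\end{corollary}

By~\cite[Th.~1]{ABPR-sym}, the base $\sqrt{3/2}\approx1.2247$ in either statement cannot be replaced by a number below $1.1602$. (The titles of two notes cited in~\cite{ABPR-four} announce improved bounds in the related partition problem of Borsuk. We have not seen these notes; a bound for partitions does not by itself bound $G_n$.)

Let $\|\cdot\|$ be the Euclidean norm, $B[x,r]$ the closed ball with center $x$ and radius $r$, and $\B^n:=B[0,1]$. Logarithms are natural. The only result we quote in the proof is the classical isodiametric inequality (see, e.g., \cite[Sect.~2.2]{EG}): if a compact set $K\subset\E^n$ has diameter at most $d$, then
\begin{equation}\label{eq:iso}
\vol(K)\le (d/2)^n\vol(\B^n).
\end{equation}

Several ingredients come from earlier work. The averaging in Lemma~\ref{lem:diam} is a two-set version of the usual proof of Jung's theorem~\cite{Ju}. To our recollection, an estimate of this kind for circumballs also underlies~\cite{BL}, whose text we could not consult, and we claim no novelty for that step. Covering a fine net by random balls is the method of Rogers~\cite{Ro57}. Bikeev, Voronov and Raigorodskii~\cite[Th.~1]{BVR} combine it with the isodiametric inequality for a neighbourhood of the whole set, which gives the base $2$ in Corollary~\ref{cor:BL} for any norm. A separate treatment of large balls, a geometric progression of scales, and the vertices of a cross-polytope all appear in~\cite{ABPR}. What we believe to be new is the use of the sets $Y(t)$ defined below, with their diameter bound for arbitrary radii and the choice of scale in Lemma~\ref{lem:scale}.

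We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Upper bound on the piercing number}\label{sec:proof}

In this section $\F$ is a finite family of pairwise intersecting closed balls in $\E^n$. For $y\in\E^n$ and $t>0$, let $\F(y,t)$ consist of the balls of $\F$ whose centers lie in $B[y,t]$, and put
\[
Y(t):=\{y\in\E^n:\ \text{the balls of $\F(y,t)$ have no common point}\}.
\]
Every point is regarded as a common point of the empty family. The set $Y(t)$ is compact, being a finite union of intersections of balls $B[x,t]$, where $x$ ranges over the centers of a subfamily with no common point. Adding balls to a family cannot create a common point, so
\begin{equation}\label{eq:mono}
y\in Y(t)\ \text{ and }\ \|y-y'\|\le t'-t\quad\Longrightarrow\quad y'\in Y(t').
\end{equation}

\begin{lemma}\label{lem:diam}
If $y,y'\in Y(t)$, then $\|y-y'\|\le\sqrt6\,t$.
\end{lemma}

\begin{proof}
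Write $\F(y,t)=\{B[x_i,r_i]\}_i$, and let $m$ minimize the function $z\mapsto\max_i(\|z-x_i\|-r_i)$ on $\E^n$. The minimum is positive, as the balls have no common point. Also, $m$ lies in the convex hull of those $x_i$ which attain the maximum at $z=m$, since otherwise a small step towards the nearest point of this hull would decrease the function. Hence $m$ is a convex combination $\sum_i\lambda_ix_i$ in which $\|x_i-m\|>r_i$ whenever $\lambda_i>0$, and so
\[
v:=\sum_i\lambda_i\|x_i-m\|^2\ge\sum_i\lambda_ir_i^2.
\]
Define $x_j',r_j',\lambda_j',m',v'$ in the same way for $y'$. Any two of the balls intersect, so $\|x_i-x_j'\|^2\le(r_i+r_j')^2\le2r_i^2+2(r_j')^2$. Expanding the squares about the means $m$ and $m'$, we get
\begin{align*}
\|y-m\|^2+v&=\sum_i\lambda_i\|y-x_i\|^2\le t^2,\\
\|m-m'\|^2+v+v'&=\sum_{i,j}\lambda_i\lambda_j'\|x_i-x_j'\|^2\le 2v+2v',\\
\|m'-y'\|^2+v'&=\sum_j\lambda_j'\|y'-x_j'\|^2\le t^2.
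\end{align*}
When these inequalities are added, $v$ and $v'$ cancel. By the triangle and Cauchy--Schwarz inequalities,
\[
\|y-y'\|^2\le3\bigl(\|y-m\|^2+\|m-m'\|^2+\|m'-y'\|^2\bigr)\le 6t^2.\qedhere
\]
\end{proof}

If $y\notin Y(t)$, then a single point pierces $\F(y,t)$. We will look for such $y$ inside $Y(t')$, with $t'$ slightly larger than $t$, because this set has small volume. Accordingly, let
\[
q:=1+\frac1n,\qquad S_k:=Y(q^{k+2})\setminus Y(q^k),\quad k=0,\dots,L-1.
\]
Note that $q^k-q^{k-1}=q^k/(n+1)$. Since $\log q\ge\frac1{n+1}$, the choice of $L$ gives $q^L\ge(2n+1)^2>4n(n+1)$, and thus $q^L-q^{L-1}>4n$.

\begin{lemma}\label{lem:scale}
Suppose that the balls of $\F$ have radii at least $1$, centers in $2n\B^n$, and no common point. Then for any $x\in2n\B^n$ and $u\in\B^n$ there is $k\in\{0,\dots,L-1\}$ such that $x+q^{k-1}u\in S_k$.
\end{lemma}

\begin{proof}
Put $y_k:=x+q^{k-1}u$. All balls of $\F(y_0,1)$ contain $y_0$, so $y_0\notin Y(q^0)$. All centers are within $4n+q^{L-1}<q^L$ of $y_L$, so $y_L\in Y(q^L)$. Hence for some $k\in\{0,\dots,L-1\}$ we have $y_k\notin Y(q^k)$ and $y_{k+1}\in Y(q^{k+1})$. As $\|y_{k+1}-y_k\|\le q^k-q^{k-1}\le q^{k+2}-q^{k+1}$, it follows from~\eqref{eq:mono} that $y_k\in Y(q^{k+2})$.
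\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A ball of radius zero would be a point piercing $\F$, so after a similarity we may take $\B^n$ to be a ball of least radius in $\F$. Every $B[x,r]\in\F$ then satisfies $r\ge1$ and $r\ge\|x\|-1$. If $\|x\|>2n$, then one of the $2n$ points $z=\pm2\sqrt n\,e_j$, where $e_1,\dots,e_n$ is the standard basis, has $x\cdot z\ge2\|x\|$, and so
\[
\|x-z\|^2\le\|x\|^2-4\|x\|+4n\le(\|x\|-1)^2\le r^2.
\]
At the cost of these $2n$ points, we discard from $\F$ all balls centered outside $2n\B^n$. If the remaining balls have a common point, we are done. Otherwise, define the sets $S_k$ for the remaining family, to which Lemma~\ref{lem:scale} applies.

Let $A:=e^3(3/2)^{n/2}$ and $N:=\lceil AL\rceil$. By Lemma~\ref{lem:diam}, \eqref{eq:iso} and $q^{3n}<e^3$,
\begin{equation}\label{eq:vol}
\vol(S_k)\le(3/2)^{n/2}\vol(q^{k+2}\B^n)\le A\vol(q^{k-1}\B^n).
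\end{equation}
From each $S_k$ of positive volume draw $N$ uniformly distributed points, all independently. For each point $y$ drawn from $S_k$, choose a common point of $\F(y,q^k)$, which exists because $y\notin Y(q^k)$. Let $P$ be the set of these common points, so $|P|\le LN$. We claim that $P$ pierces $\F$ for some outcome.

Call $x\in2n\B^n$ \emph{captured} if, for some $k$, a point drawn from $S_k$ lies in $B[x,q^{k-1}]$. For fixed $x$, let $p_k$ be the probability that one draw from $S_k$ lies in this ball, with $p_k:=0$ if $\vol(S_k)=0$. By~\eqref{eq:vol} and Lemma~\ref{lem:scale},
\[
\sum_{k=0}^{L-1}p_k\ge\frac1A\sum_{k=0}^{L-1}\frac{\vol\{u\in\B^n:\ x+q^{k-1}u\in S_k\}}{\vol(\B^n)}\ge\frac1A.
\]
Thus $x$ fails to be captured with probability $\prod_k(1-p_k)^N\le e^{-N/A}\le e^{-L}$.

Let $X$ be a maximal subset of $2n\B^n$ with pairwise distances greater than $\frac1{n+1}$. Comparing volumes gives $|X|\le(4n(n+1)+1)^n=(2n+1)^{2n}<e^L$, so there is an outcome in which all points of $X$ are captured. The center of any ball $B\in\F$ is within $\frac1{n+1}$ of a point of $X$. Therefore, for some $k$, it is within $q^{k-1}+\frac1{n+1}\le q^k$ of a point $y$ drawn from $S_k$. This means that $B\in\F(y,q^k)$, so $B$ contains a point of $P$, as claimed.

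In total we have used at most $2n+LN\le 2n+L+AL^2$ points. Since $2n+L\le L^2$ and $e^3+1<22$, this is at most $22L^2(3/2)^{n/2}$.
\end{proof}

\end{document}
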